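\documentclass{article}
\usepackage{latexsym, amsmath, amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\g}{g^\sharp}
\newcommand{\h}{h^\sharp}
\newcommand{\hp}{\widehat{p}}
\newcommand{\fin}{f^{\rm in}}
\newcommand{\Pc}{\mathcal{P}_c}
\newcommand{\intw}{\int_{|\omega|=1}}
\newcommand{\prfe}{\hfill $\Box$\par\smallskip}

\title{A short proof of the non-relativistic limit\\ of the Nordstr\"om-Vlasov system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Calogero and Lee proved that solutions of the Nordstr\"om-Vlasov system converge uniformly, with rate $c^{-1}$, to solutions of the Vlasov-Poisson system as the speed of light $c$ tends to infinity. We give a short proof of this theorem. It rests on one linear Gronwall inequality and needs no expansion of kernels, no cancellation of boundary terms and no preliminary uniform bound on the field. The same inequality yields existence on a time interval independent of $c$, and shows that for large $c$ the hypothesis on the momentum support can be dropped.
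\end{abstract}

\section{Introduction}

A large collection of gravitating particles which do not collide, such as the stars of a galaxy, is described in Newtonian theory by the Vlasov-Poisson system
\begin{gather}
\partial_tf_\infty+p\cdot\nabla_xf_\infty-\nabla_xU\cdot\nabla_pf_\infty=0,\label{VP1}\\
U(t,x)=-\int\frac{\rho_\infty(t,y)}{|y-x|}\,dy,\qquad \rho_\infty=\int f_\infty\,dp.\label{VP2}
\end{gather}
The unknown $f_\infty(t,x,p)\geq0$ is the density of particles with position $x\in\R^3$ and momentum $p\in\R^3$. Replacing Newtonian gravity by Nordstr\"om's scalar theory leads to the Nordstr\"om-Vlasov system \cite{C1},
\begin{gather}
-\partial_t^2\phi+c^2\Delta_x\phi=4\pi\mu,\qquad \mu=\int\gamma^{-1}f\,dp,\label{NV1}\\
Sf-\big((S\phi)\,p+c^2\gamma^{-1}\nabla_x\phi\big)\cdot\nabla_pf=4(S\phi)f,\label{NV2}
\end{gather}
in which $c\geq1$ is the speed of light and
\[
\gamma=\sqrt{1+c^{-2}|p|^2},\qquad \hp=p/\gamma,\qquad S=\partial_t+\hp\cdot\nabla_x .
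\]
For fixed $c$, local classical solutions were constructed in \cite{CR}, and global ones, for finite energy data, in \cite{C2}.

Calogero and Lee \cite{CL} showed that $(f,c^2\phi)\to(f_\infty,U)$ uniformly as $c\to\infty$. Their proof adapts Schaeffer's treatment of the Vlasov-Maxwell system \cite{Sch1}; for other approaches to that system see \cite{AU,BH,De}. It starts from explicit representations of $\partial_t\phi$ and $\nabla_x\phi$ of Glassey-Strauss type \cite{GS}. The Newtonian force is recovered from them by expanding the kernels in $c^{-1}$ and cancelling a surface integral against the homogeneous solution. A first Gronwall argument bounds the field, a nonlinear one bounds the momenta, and a third gives the convergence. Bauer \cite{B} carried such expansions to post-Newtonian order.

The present proof avoids these computations by three observations. First, the gradient of a retarded potential is the Newtonian gradient of the retarded density plus a term with an explicit factor $c^{-1}$, see (\ref{dpsi}). That term has only to be bounded, not computed, and the same bound controls the time derivative. Second, if $f$ is continued to negative times by its initial value, the field is a retarded potential over all of space up to a small error, and integration by parts leaves no boundary term. Third, all estimates are linear in the distance to the Newtonian field. Hence this distance can be estimated directly, and the uniform bounds on the field and on the momenta follow afterwards.

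Several ingredients are borrowed. The identity (\ref{chain}) is due to Glassey and Strauss \cite{GS}. Bounding the resulting kernel by homogeneity is in the spirit of \cite{BGP,Pa1}, where $c$ is fixed. The bound on $f$ from the sign of the source is taken from \cite{CL}. The comparison of $f$ with $f_\infty$ along characteristics goes back to \cite{Sch1,CL}, where the potential (\ref{psi}) also appears, as the outcome of the expansion. Everything we use from these works is proved below.

Section \ref{results} contains the statements. In Section \ref{prelim} we prove three lemmas, and in Section \ref{proofs} we deduce the theorems.

\section{The rescaled field and main results}\label{results}

In terms of
\[
u=c^2\phi,\qquad F=-(S\phi)\,p-\gamma^{-1}\nabla_xu,
\]
the system (\ref{NV1})-(\ref{NV2}) becomes
\begin{equation}\label{NV}
-c^{-2}\partial_t^2u+\Delta_xu=4\pi\mu,\qquad Sf+F\cdot\nabla_pf=4(S\phi)f,
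\end{equation}
which formally tends to (\ref{VP1})-(\ref{VP2}). We prescribe the data
\begin{equation}\label{data}
f(0)=f_\infty(0)=\fin,\qquad \phi(0)=c^{-2}\g,\qquad \partial_t\phi(0)=c^{-2}\h,
\end{equation}
where
\[
0\leq\fin\in C^2_c(\R^6),\qquad \g(x)=-\iint\frac{\fin(y,p)}{|y-x|}\,dp\,dy,\qquad \h\in C^2_c(\R^3).
\]
These are the data of \cite{CL}, except that $\fin\in C^3_c$ is assumed there. The subscripts $c$ and $b$ stand for compact support and bounded derivatives. Note that $\g\in C^3_b$.

By \cite{Pf} (see also \cite{LP,Sch2}), the system (\ref{VP1})-(\ref{VP2}) has a unique global $C^1$ solution with datum $\fin$, and its support is bounded on bounded time intervals. On such intervals $f_\infty$, its first derivatives, $\partial_t\rho_\infty$, $U$ and $\nabla_xU$ are therefore bounded.

A solution of (\ref{NV1})-(\ref{NV2}) always means a classical one, $f\in C^1$ and $\phi\in C^2$. We put
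\[
\Pc(t)=1+\sup\{|p|:(x,p)\in\supp f(s),\ 0\leq s\leq t\},
\]
with $\sup\emptyset=0$, and write $A\lesssim B$ if $A\leq DB$ with a constant $D$ independent of $c$.

\begin{theorem}\label{existence}
For every $T_0>0$ there is $D_0>0$ such that, for every $c\geq1$, the system (\ref{NV1})-(\ref{NV2}) with data (\ref{data}) has a unique solution on $[0,T_c]$, where $T_c=\min\{T_0,c/D_0\}$. Moreover $\Pc(T_c)\lesssim1$.
\end{theorem}

In particular all these solutions exist on the common interval $[0,T_1]$, which is Theorem 2 of \cite{CL}. The lifespan also tends to infinity with $c$; for the Vlasov-Maxwell system this is a result of Pallard \cite{Pa2}.

\begin{theorem}\label{limit}
Assume that
\begin{itemize}
\item[$(\star)$] for every $c\geq1$ the system (\ref{NV1})-(\ref{NV2}) with data (\ref{data}) has a solution on an interval $[0,T)$, $T\leq\infty$, independent of $c$, and $\Pc(T')\lesssim1$ for each $T'<T$.
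\end{itemize}
Then for each $T'<T$, uniformly in $t\in[0,T']$ and $c\geq1$,
\begin{gather}
\|c^2\phi(t)-U(t)\|_\infty+\|c^2\nabla_x\phi(t)-\nabla_xU(t)\|_\infty+c\,\|\partial_t\phi(t)\|_\infty\lesssim c^{-1},\label{lim1}\\
\|f(t)-f_\infty(t)\|_\infty\lesssim c^{-1}.\label{lim2}
\end{gather}
Without $(\star)$, these estimates hold on any given interval $[0,T']$ for all sufficiently large $c$.
\end{theorem}

This contains the main result of \cite{CL}, their Theorem 3, which states $\partial_t\phi=\mathcal{O}(c^{-1})$ in place of $\mathcal{O}(c^{-2})$. The latter order was obtained in \cite{B} for specially matched data.

The proof under $(\star)$ uses no existence theory for (\ref{NV1})-(\ref{NV2}). For Theorem \ref{existence} we need, as in \cite{CL}, the following result for fixed $c$.

\medskip
\noindent{\bf Local existence \cite[Theorem 1]{CR}.} {\it Data $0\leq f(0)\in C^1_c$, $\phi(0)\in C^3_b$, $\partial_t\phi(0)\in C^2_b$ determine a unique solution on a maximal interval $[0,T_{\max})$. If $|p|+|\phi(t,x)|$ is bounded on the support of $f$, then $T_{\max}=\infty$.}

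\medskip
\noindent In \cite{CR} one has $c=1$ and no factor $4\pi$. The substitution $4\pi c\,f(t/c,x,cp)$, $\phi(t/c,x)$ reduces our system to that case.

\section{Preliminaries}\label{prelim}

The characteristics of the Vlasov equation in (\ref{NV}) are the solutions of $\dot x=\hp$, $\dot p=F$. They exist as long as the solution does, because $|\hp|<c$ and $F$ grows at most linearly in $p$. Along them $\dot\phi=S\phi$, so that
\begin{equation}\label{transport}
e^{-4\phi}f\ \text{ is constant along characteristics.}
\end{equation}
Hence $f\geq0$, the support of $f$ is carried by the flow, and $\Pc$ is continuous.

Fix $T_0,M>0$. In this section we consider an arbitrary $c\geq1$ and assume that
\begin{itemize}
\item[(H)] $(f,\phi)$ is a solution with data (\ref{data}) on an interval $[0,\tau]\subset[0,T_0]$, and $\Pc(\tau)\leq M$.
\end{itemize}
All estimates are for $t\in[0,\tau]$, and {\it the constants depend only on $\fin$, $\h$, $T_0$ and $M$}. Since $|\hp|\leq|p|$, there is such a constant $R$ for which $f(t)$ and $f_\infty(t)$ are supported in $\{|x|\leq R,\ |p|\leq R\}$ and $\h$ in $\{|x|\leq R\}$. With $r=|y-x|$ and $\omega=(y-x)/r$ we have, uniformly in $x\in\R^3$ and $|p|\leq R$,
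\begin{equation}\label{basic}
\int_{|y|\leq R}(1+r^{-1}+r^{-2})\,dy\lesssim1,\qquad |1-\gamma^{-1}|+|p-\hp|\lesssim c^{-2}.
\end{equation}

Set $f(t)=\fin$ for $t<0$, and extend $\mu$ accordingly. The extended functions are Lipschitz, and $C^1$ away from $t=0$. Their Lipschitz constants may depend on $c$ and will not enter the estimates. Square brackets denote evaluation at the retarded point, as in $[f]=f(t-r/c,y,p)$. Define
\begin{equation}\label{psi}
\psi(t,x)=-\int[\mu]\,\frac{dy}{r},\qquad J_a(t,x)=\int a\,[\partial_t\mu]\,\frac{dy}{r},\quad a\in\{1,\omega_1,\omega_2,\omega_3\}.
\end{equation}
Differentiation under the integral sign gives
\begin{equation}\label{dpsi}
\partial_t\psi=-J_1,\qquad \partial_{x_i}\psi=-\int\omega_i\,[\mu]\,\frac{dy}{r^2}-c^{-1}J_{\omega_i}.
\end{equation}
The first lemma allows us to replace $u$ by $\psi$.

\begin{lemma}\label{free}
We have $f\lesssim1$, and $w=u-\psi$ satisfies
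\[
|w|+|\nabla_xw|+c^{-1}|\partial_tw|\lesssim c^{-1}.
\]
\end{lemma}

\noindent{\it Proof:} The function $u-\g$ solves the wave equation in (\ref{NV}) with $\mu-\rho_\infty(0)$ in place of $\mu$ and with data $(0,\h)$. Kirchhoff's formula and the definition of $\g$ give
\[
u=v-\int_{r\leq ct}[\mu]\,\frac{dy}{r}-\int_{r>ct}\rho_\infty(0,y)\,\frac{dy}{r},\qquad v=\frac{t}{4\pi}\intw\h(x+ct\omega)\,d\omega.
\]
Thus $u\leq v\leq T_0\|\h\|_\infty$, and $f\lesssim1$ follows from (\ref{transport}). Furthermore
\[
w=v+\int_{|z|>ct}\eta(x+z)\,\frac{dz}{|z|},\qquad \eta=\mu(0)-\rho_\infty(0).
\]
By (\ref{basic}), $\|\eta\|_{C^1}\lesssim c^{-2}$, and the last integral and its gradient are $\mathcal{O}(c^{-2})$. Its time derivative $-c^2t\intw\eta(x+ct\omega)\,d\omega$ is $\mathcal{O}(1)$. Finally, for $\chi=\h$ or $\chi=\partial_{x_i}\h$, integration along outgoing rays yields
\[
ct\intw|\chi(x+ct\omega)|\,d\omega\leq\int_{r>ct}|\nabla\chi(y)|\,\frac{dy}{r}\lesssim1.
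\]
Hence $|v|+|\nabla_xv|\lesssim c^{-1}$ and $|\partial_tv|\lesssim1$. \prfe

We measure the distance to the Newtonian field by
\[
E(t)=c^{-1}+\sup_{0\leq s\leq t}\big(\|u-U\|_\infty+\|\nabla_xu-\nabla_xU\|_\infty+c^{-1}\|\partial_tu\|_\infty\big)(s).
\]
This is finite for each $c$, by (\ref{psi}), (\ref{dpsi}) and Lemma \ref{free}. Since $S\phi=c^{-2}(\partial_tu+\hp\cdot\nabla_xu)$ and $E\geq c^{-1}$, we see from (\ref{basic}) that
\begin{equation}\label{force}
|S\phi|\lesssim c^{-1}E(t),\qquad |F+\nabla_xU|\lesssim E(t)\qquad\text{for }|p|\leq R.
\end{equation}
The next two lemmas bound the remaining errors by the nondecreasing function
\[
G(t)=c^{-1}+\int_0^tE(s)\,ds.
\]

\begin{lemma}\label{matter}
$\|f(t)-f_\infty(t)\|_\infty\lesssim G(t)$.
\end{lemma}

\noindent{\it Proof:} The difference vanishes at $t=0$, and along a characteristic
\[
\frac{d}{ds}(f-f_\infty)=4(S\phi)f+(p-\hp)\cdot\nabla_xf_\infty-(F+\nabla_xU)\cdot\nabla_pf_\infty .
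\]
The right hand side is zero for $|p|>R$. Otherwise its modulus is $\lesssim E(s)$, by (\ref{basic}), (\ref{force}) and $f\lesssim1$. \prfe

\begin{lemma}\label{cone}
$c^{-1}|J_a(t,x)|\lesssim G(t)$ for $a\in\{1,\omega_1,\omega_2,\omega_3\}$.
\end{lemma}

\noindent{\it Proof:} By the chain rule, for $r\neq0,ct$,
\begin{equation}\label{chain}
(1+c^{-1}\omega\cdot\hp)\,[\partial_tf]=[Sf]-\hp\cdot\nabla_y[f].
\end{equation}
We multiply this identity by
\[
k=\frac{a}{r\,(\gamma+c^{-1}\omega\cdot p)}=\frac{a}{|z|\sqrt{1+|q|^2}+z\cdot q},\qquad z=y-x,\quad q=p/c.
\]
As a function of $(z,q)$, the kernel $k$ is independent of $c$, smooth for $z\neq0$, and homogeneous of degree $-1$ in $z$. For $|p|\leq R$ we have $|q|\leq R$, and therefore
\begin{equation}\label{kernel}
|k|\lesssim r^{-1},\qquad|\nabla_yk|\lesssim r^{-2},\qquad|\nabla_pk|\lesssim c^{-1}r^{-1}.
\end{equation}
Since $[f]$ is Lipschitz with compact support and $k\in W^{1,1}_{\rm loc}$, integration by parts in $y$ gives
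\[
J_a=\iint[f]\,\hp\cdot\nabla_yk\,dp\,dy+\iint k\,[Sf]\,dp\,dy.
\]
The first integral is $\mathcal{O}(1)$ by (\ref{basic}), (\ref{kernel}) and $f\lesssim1$. So is the part $r>ct$ of the second, where $[Sf]=\hp\cdot\nabla_x\fin$.

For $r<ct$ we use the Vlasov equation. The relations $(p\cdot\nabla_p)\hp=\gamma^{-3}p$ and $\nabla_p\gamma^{-1}=-c^{-2}\gamma^{-3}p$ show that $\nabla_p\cdot F=-3S\phi$. Thus $Sf=(S\phi)f-\nabla_p\cdot(Ff)$, and by (\ref{force}) and (\ref{kernel}),
\[
\Big|\int k\,[Sf]\,dp\Big|=\Big|\int\big(k\,[S\phi]+\nabla_pk\cdot[F]\big)[f]\,dp\Big|\lesssim\frac{\mathbf{1}_{|y|\leq R}+E(t-r/c)}{c\,r}.
\]
Integrating in $y$ and substituting $s=t-r/c$, we conclude that
\[
c^{-1}|J_a|\lesssim c^{-1}+c^{-2}\int_{r<ct}E(t-r/c)\,\frac{dy}{r}=c^{-1}+4\pi\int_0^t(t-s)E(s)\,ds\lesssim G(t).
\]
\prfe

\section{Proof of Theorems \ref{existence} and \ref{limit}}\label{proofs}

Both theorems follow from one estimate.

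\begin{proposition}\label{main}
Under (H), the estimates (\ref{lim1}) and (\ref{lim2}) hold on $[0,\tau]$, and $|F+\nabla_xU|\lesssim c^{-1}$ on the support of $f$. The constants depend only on $\fin$, $\h$, $T_0$ and $M$.
\end{proposition}

\noindent{\it Proof:} Let $s=\max\{0,t-r/c\}$, so that $[\mu]=\mu(s,y)$ and $0\leq t-s\leq r/c$. By (\ref{basic}), Lemma \ref{matter} and the bound on $\partial_t\rho_\infty$,
\[
\big|[\mu]-\rho_\infty(t,y)\big|\leq|\mu(s,y)-\rho_\infty(s,y)|+|\rho_\infty(s,y)-\rho_\infty(t,y)|\lesssim G(t)+r/c,
\]
and the left hand side vanishes for $|y|>R$. We compare (\ref{psi}) and (\ref{dpsi}) with $U=-\int\rho_\infty\,r^{-1}dy$ and $\nabla_xU=-\int\omega\rho_\infty\,r^{-2}dy$. By (\ref{basic}) and Lemma \ref{cone},
\begin{align*}
&|\psi-U|+|\nabla_x\psi-\nabla_xU|+c^{-1}|\partial_t\psi|\\
&\qquad\lesssim\int_{|y|\leq R}\big(G(t)+r/c\big)(r^{-1}+r^{-2})\,dy+c^{-1}\max_a|J_a|\lesssim G(t).
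\end{align*}
Adding the estimate of Lemma \ref{free}, we arrive at
\[
E(t)\lesssim G(t)=c^{-1}+\int_0^tE(s)\,ds.
\]
Gronwall's inequality gives $E\lesssim c^{-1}$, which is (\ref{lim1}). The other two claims follow from Lemma \ref{matter} and (\ref{force}). \prfe

\noindent{\it Proof of Theorem \ref{existence}:} Let $(f,\phi)$ be the maximal solution. The number
\[
M=\Pc(0)+\int_0^{T_0}\|\nabla_xU(s)\|_\infty\,ds+2
\]
does not depend on $c$. Let $D_0>0$ be the constant in the bound on $F+\nabla_xU$ which Proposition \ref{main} provides for $T_0$ and $M$. Suppose that $t\leq T_c$, $t<T_{\max}$ and $\Pc(t)\leq M$. Integrating $\dot p=F$ along the characteristics in the support of $f$, we find
\[
\Pc(t)\leq M-2+D_0t/c\leq M-1.
\]
Since $\Pc$ is continuous and $\Pc(0)<M$, it follows that $\Pc\leq M-1$ on $[0,T_c]\cap[0,T_{\max})$. By Proposition \ref{main}, $\phi$ is bounded there as well. The local existence theorem now excludes $T_{\max}\leq T_c$. \prfe

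\noindent{\it Proof of Theorem \ref{limit}:} Under $(\star)$, apply Proposition \ref{main} with $\tau=T_0=T'$ and $M=\sup_{c\geq1}\Pc(T')$. Without $(\star)$, Theorem \ref{existence} with $T_0=T'$ shows that (H) holds on $[0,T']$ for all $c\geq\max\{1,D_0T'\}$, with $M$ independent of $c$, and Proposition \ref{main} applies again. \prfe

\end{document}
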